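\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}
\newcommand{\q}{\theta}
\newcommand{\bq}{\bar\theta}
\newcommand{\vq}{\vartheta}
\newcommand{\bk}{\bar\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\nt}{\notag\\}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\adj}{adj}

\title{Non-chiral correlation functions of half-BPS multiplets\\
in $\cN=4$ super-Yang-Mills to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We obtain a formula for the full non-chiral correlators of half-BPS multiplets in $\cN=4$ super-Yang-Mills theory. It holds for any number of points, any weights, any number of colors and at every order of perturbation theory. For the stress-tensor multiplet at Born level, Chicherin and Sokatchev found that a Grassmann shift of the coordinate differences turns the chiral Feynman rules into the non-chiral ones. We show that this remains true at loop level if the shift is also applied to the integration contour of the Lagrangian insertions. We prove that the resulting integrals converge absolutely and obey all the superconformal Ward identities. No regulator is needed, and the non-linear part of $\bar Q$ supersymmetry does not have to be supplied: the contour generates it. We compute the first such term and match its coefficient with the scalar potential of the theory.}

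\keywords{Supersymmetric Gauge Theory, Superspaces, Extended Supersymmetry}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The subject of this paper is the multipoint correlation functions of the half-BPS multiplets $\cO(x,\q,\bq,y)$ of $\cN=4$ super-Yang-Mills (SYM) theory, with their complete dependence on the odd variables. The lowest component of such a multiplet is a product of traces of the scalar field $\phi(x,y)$, where $y$ is a harmonic coordinate for the R-symmetry group. The basic example is the stress-tensor multiplet $T=\frac12\tr\phi^2+\ldots$\,. It contains the chiral Lagrangian $L$ at order $\q^4$, while all its conserved currents are accompanied by $\bq$.

The chiral sector $\bq=0$ is well understood. Its loop corrections are integrals of Born-level correlators with insertions of $L$ \cite{Intriligator,HSSW,CaronHuot,EHKS1}. These integrands are correlators in the self-dual theory, and twistor space provides algebraic Feynman rules for them. The rules were found in \cite{twistor} for $T$ and in \cite{CCM} for arbitrary weights. Recent work on the bootstrap of higher-point integrands \cite{BDHS} and on the holographic dual of the self-dual theory \cite{SharmaSkinner} also takes place at $\bq=0$.

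Up to four points the dependence on $\bq$ is fixed by symmetry, see \cite{BHKS,KS}. Beyond that, the most general result we know of is due to Chicherin and Sokatchev \cite{CS}. They considered the Born-level correlators of $T$ with at least as many $\q$'s as $\bq$'s, and showed that these follow from the chiral Feynman rules by the substitution
\begin{align}\label{hat}
x_{ij}\ \to\ \hat x_{ij}=x_{ij}+\q_{ij}\,y_{ij}^{-1}\,\bq_{ij}\,,
\end{align}
where $x_{ij}=x_i-x_j$, etc. They expected the same rule for higher weights, and asked why it is so simple.

The Born approximation is essential in \cite{CS}. Outside the self-dual sector $\bar Q$ supersymmetry acquires a non-linear term, proportional to the parameter $\omega$ which multiplies $L$ in the action. The components of $T$ then contain additional operators, called $\cR_{\rm Z}$, ${\cal N}_{\rm Z}$, $\bar{\cal L}_{\rm Z}$ and $\bar{\cal L}_{\rm ZZ}$ in \cite{CS}, of which only the first is given explicitly there. A Lagrangian insertion formula for the non-chiral correlators is also written in \cite{CS}, but it needs a prescription: expanding the hats produces non-integrable singularities. We will see that the obvious prescription, cutting small balls out of the integration region, misses $\cR_{\rm Z}$.

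Our main result removes the restrictions on the loop order, on the weights and on the number of $\bq$'s. For gauge group $SU(N_c)$ or $U(N_c)$ we find
\begin{align}\label{main}
\vev{\cO_1\cdots\cO_n}=\sum_{\ell=0}^\infty\frac1{\ell!}\Big(-\frac{\omega}{\pi^2}\Big)^{\ell}\int d^4s_1\cdots d^4s_\ell\
\vev{\cO_1\cdots\cO_n\,\hat L(s_1)\cdots\hat L(s_\ell)}_0\,.
\end{align}
The right-hand side is evaluated by the following rules.
\begin{itemize}
\item Each ordered pair of distinct points carries an adjoint matrix $A_{ij}$. The average $\vev{\ldots}_0$ is Gaussian, and its only contraction is $\vev{A^I_{ij}A^J_{ji}}_0=\delta^{IJ}y^2_{ij}/\hat x^2_{ij}$.
\item The multiplet $\cO_i$ is obtained from its lowest component by replacing $\phi$ with
\begin{align}\label{Wi}
W_i=\sum_{m\geq1}g^{m-1}\sum_{j_1,\ldots,j_m\neq i}A_{ij_1}R^i_{j_1j_2}A_{ij_2}\cdots R^i_{j_{m-1}j_m}A_{ij_m}\,.
\end{align}
Here $R^i_{jk}=\delta^2(\psi_{ij}-\psi_{ik})/(z_{ij}-z_{ik})$ and $R^i_{jj}=0$. The variables are defined by $(1,z_{ij})\propto\xi\hat x_{ij}^{-1}$ and $\psi_{ij}=(1,z_{ij})\,\q_{ij}y_{ij}^{-1}$, with an auxiliary spinor $\xi$.
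\item The insertion is the chiral Lagrangian on a \emph{shifted contour},
\begin{align}\label{Lhat}
\hat L(s)&=\int d^4\q_0\,\det\!\Big(\frac{\pa x_0}{\pa s}\Big)\,T(x_0,\q_0,0,y_0)\,,\nt
x_0&=s+\sum_{i=1}^n\beta_i(s)\,\q_{0i}\,y_{0i}^{-1}\,\bq_i\,.
\end{align}
The harmonic $y_0$ is common to all the insertions and satisfies $y_{0i}^2\neq0$. The smooth function $\beta_i$ has compact support, equals 1 near $x_i$ and vanishes near the other external points.
\end{itemize}
Near $x_i$ we have $\hat x_{0i}=s-x_i$. So the new rule is that the variable which runs over real values there is $\hat x_{0i}$, rather than $x_{0i}$.

We establish three statements.
\begin{enumerate}
\item[(I)] The first two rules give the non-chiral correlators of the self-dual theory. The sum of graphs is independent of $\xi$, superconformally covariant, polynomial in the $y_i$, and singular only at $x^2_{ij}=0$.
\item[(II)] For distinct Euclidean points $x_i$, every Grassmann component of every term in \p{main} is an absolutely convergent integral. Each term is independent of $\beta_i$ and $y_0$, is polynomial in the $y_i$, and satisfies all the $\cN=4$ superconformal Ward identities.
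\item[(III)] The series \p{main} is the perturbative correlator of the full theory, with the coupling $\omega g^2=g^2_{\rm YM}/(16\pi^2)$.
\end{enumerate}
The input for (I) is the twistor propagator and the chiral operators of \cite{CCM}. Statement (II) is proved from the rules alone. For (III) we use in addition the standard insertion formula for the lowest components, and the locality of perturbation theory.

The term of order $g^{2p}\omega^\ell$ has $4(p-\ell)$ more $\q$'s than $\bq$'s. The result of \cite{CS} is the term $\ell=0$ with all $\cO_i=T$, and the mostly anti-chiral correlators are the terms with $\ell>p$. The finiteness of the theory and of its half-BPS operators is of course known \cite{Mandelstam,BLN,BBS}. What (II) adds is an explicit convergent representation, in four dimensions, of all the components. It is also known that nilpotent shifts of even variables produce surface terms \cite{Rothstein}, and that in superstring theory such terms play the role of contact interactions \cite{GreenSeiberg}. Our contour uses the same mechanism.

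The paper is organized as follows. In Section \ref{s2} we recall the twistor description of the half-BPS multiplets and extend it to $\bq\neq0$. In Section \ref{s3} we derive (I) and explain the shift \p{hat}. Section \ref{s4} contains the short-distance estimates from which we obtain (II) and (III) in Section \ref{s5}. In Section \ref{s6} we show how the contour generates $\cR_{\rm Z}$. Appendix \ref{apA} proves gauge independence at all orders. In Appendix \ref{apB} we normalize the coupling and check the result of Section \ref{s6} against the component action.

\section{Half-BPS multiplets in twistor space}\label{s2}

\subsection{Analytic superspace}

We write a supertwistor as a row $Z=(\La,M)\in\mathbb C^{4|4}$, with $\La=(\la_\alpha|\psi^{a'})$ and $M=(\mu^{\dot\alpha}|\chi^a)$. Its odd part is $\eta^A=(\chi^a,\psi^{a'})$. A point of analytic superspace is a $2|2$-dimensional plane in $\mathbb C^{4|4}$ \cite{HoweHartwell,Heslop}, or projectively a \emph{superline} $\mathbb{CP}^{1|2}$:
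\begin{align}\label{X}
M=\La X\,,\qquad X=\begin{pmatrix}x^{\alpha\dot\alpha}&\q^{\alpha a}\\ \bq_{a'}^{\dot\alpha}&-y_{a'}^a\end{pmatrix}\equiv(x,\q,\bq,y)\,.
\end{align}
We call the point chiral if $\bq=0$. It is convenient to introduce the harmonics
\begin{align}
w=\begin{pmatrix}\mathbb I\\ y\end{pmatrix},\qquad \bar w=(-y,\mathbb I)\,,\qquad \bar w_iw_j=y_{ji}\,,
\end{align}
so that \p{X} reads $\mu=\la x+\psi\bq$, $\eta w=\la\q$. We also use $w$ for the plane in $\mathbb C^4$ spanned by its columns.

In our conventions $x^2=\det x$ is the Euclidean square and $y^2=\det y$. All the $\ep$ symbols have $\ep_{12}=\ep^{12}=1$. Further, $\vev{\la\la'}=\ep^{\alpha\beta}\la_\alpha\la'_\beta$, $\delta^2(\psi)=\psi^1\psi^2$, $\int d^4\q\,\q^{11}\q^{12}\q^{21}\q^{22}=1$, and the color generators satisfy $\tr(t^It^J)=\delta^{IJ}$.

An element of the superconformal group $SL(4|4)$ acts by
\begin{align}\label{act}
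(\mathbb I,X)\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{pmatrix}=h\,(\mathbb I,X')\,,\qquad h=\mathsf a+X\mathsf c\,,\qquad\La'=\La h\,.
\end{align}
A multiplet has weight $k$ if its lowest component is of degree $k$ in $\phi$. The Ward identities for a correlator are the infinitesimal form of
\begin{align}\label{Ward}
G(X'_1,\ldots,X'_n)=\prod_i(\Ber h_i)^{k_i}\ G(X_1,\ldots,X_n)\,,
\end{align}
where $\Ber$ is the superdeterminant.

\subsection{The operators of the self-dual theory}

Self-dual $\cN=4$ SYM is holomorphic Chern-Simons theory for a $(0,1)$-form $\cA(Z)$ \cite{Witten,BMS}. We denote its cubic coupling by $g$. In the axial gauge with reference twistor $Z_*=(\La_*,M_*)$ the cubic vertex drops out, and the propagator is \cite{MasonSkinner}
\begin{align}\label{prop}
\vev{\cA^I(Z_1)\cA^J(Z_2)}_0=\delta^{IJ}\int\frac{dt_1}{t_1}\frac{dt_2}{t_2}\ \bar\delta^{4|4}(Z_*-t_1Z_1-t_2Z_2)\,.
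\end{align}
Numerical factors are absorbed in the measures, so that the scalar propagator is $\delta^{IJ}y_{12}^2/x_{12}^2$.

The operators are built from the three-point function on a superline \cite{twistor,CCM},
\begin{align}\label{R}
R(1,2,3)=\frac{\delta^2\big(\vev{\la_1\la_2}\psi_3+\vev{\la_2\la_3}\psi_1+\vev{\la_3\la_1}\psi_2\big)}{\vev{\la_1\la_2}\vev{\la_2\la_3}\vev{\la_3\la_1}}\,.
\end{align}
It is proportional to $\int\frac{dt_2dt_3}{t_2t_3}\,\bar\delta^{2|2}(\La_1+t_2\La_2+t_3\La_3)$, whence
\begin{align}\label{Rcov}
R(\La_1h,\La_2h,\La_3h)=(\Ber h)^{-1}R(\La_1,\La_2,\La_3)\,.
\end{align}
In affine coordinates $\La_j\propto(1,z_j|\psi_j)$, expanding the numerator gives
\begin{align}\label{Rsplit}
R(1,2,3)=R_{12}+R_{23}+R_{31}\,,\qquad R_{jk}=\frac{\delta^2(\psi_j-\psi_k)}{z_j-z_k}\,.
\end{align}
If two points approach each other along a line on which $z$ varies, $R_{jk}$ tends to zero. As in \cite{CCM}, this is its value at coincident points.

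Let $\cA_j$ be the restriction of $\cA$ to the superline $X$, taken at the point $\La_j$, and define
\begin{align}\label{W}
W(X)=\sum_{m\geq1}g^{m-1}\int_{X^m}\cA_1R_{12}\cA_2\cdots R_{m-1,m}\cA_m\,.
\end{align}
In $\tr W^k$ a cyclic word of length $m$ has $m-k$ links with a factor $R$ and $k$ links without. Since $R_{jk}^2=0$,
\begin{align}\label{Ok}
\frac1k\tr W^k&=\sum_{m\geq k}\frac1m\int_{X^m}\frac{(g\sigma)^{m-k}}{(m-k)!}\,\tr(\cA_1\cdots\cA_m)\,,\nt
\sigma&=R_{12}+R_{23}+\ldots+R_{m1}=\sum_{j=2}^{m-1}R(1,j,j+1)\,.
\end{align}
Thus the traces depend only on the covariant functions \p{R}. According to Section 3.1 of \cite{CCM}, the chiral supersymmetrization of $\sum_k\frac1k\tr\phi^k$ has the vertices $\frac1m\prod_j(1+R_{j,j+1})=\frac1m e^\sigma$, in units where $g=1$. In other words, for chiral $X$ the operator \p{Ok} is the chiral multiplet of $\frac1k\tr\phi^k$.

No further work is needed to include $\bq$. The group $SL(4|4)$ acts on $\cA$ by pull-back. The $\bar Q$ transformation which generates the dependence on $\bq$ is $\mu\to\mu+\psi\bq$ at fixed $\La$. Its generator is the linear operator $\bar{\mathbb Q}$ of \cite{CSI,CS}. It carries the superline $(x,\q,0,y)$ into $(x,\q,\bq,y)$, and leaves the measure and the kernels in \p{Ok} unchanged. Hence \emph{the full multiplets of the self-dual theory are the traces \p{Ok}, and their products, on a general superline}.

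\subsection{The chiral Lagrangian}

For $T=\frac12\tr W^2$ the vertex can be written as \cite{twistor}
\begin{align}\label{PT}
\frac{\sigma^{m-2}}{(m-2)!}=\prod_{j=2}^{m-1}R(1,j,j+1)=(-1)^{m-1}\int d^4\q_-\prod_{j=1}^m\frac{\delta^2(\psi_j-\la_j\q_-)}{\vev{\la_j\la_{j+1}}}\,.
\end{align}
Indeed, the last expression equals 1 for $m=2$, and adding the $m$-th point multiplies it by $R(1,m-1,m)$. At a chiral point the delta functions put all the fields on the line $\mu=\la x$, $\eta=\la\vq$, where $\vq^{\alpha A}=(\q-\q_-y,\q_-)$ obeys $\vq w=\q$. What is left is a function $L_{\rm Z}(x,\vq)$ of this line only. So, for any function $\varphi$,
\begin{align}\label{harm}
\int d^4\q\ \varphi(\q)\,T(x,\q,0,y)=\int d^8\vq\ \varphi(\vq w)\,L_{\rm Z}(x,\vq)\,.
\end{align}
We use only the following consequence, for one operator at a time: \emph{the left-hand side depends on $\varphi$ and $w$ only through the function $\varphi(\vq w)$ of $\vq$}.\footnote{If two legs of the vertex end on the same operator, we let them end on different superlines and merge these afterwards. The left-hand side of \p{harm} is regular in this limit. The relation extends to all planes $w$ by R-symmetry.} In particular,
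\begin{align}\label{LPsi}
\int d^4\q\ T=L(x)\,,\qquad\int d^4\q\ \q^{\alpha a}\,T=\Psi^{\alpha A}(x)\,w_A^a\,,
\end{align}
where $L$ and $\Psi$ are independent of $y$.

\section{Born-level correlation functions}\label{s3}

\subsection{Feynman rules}

Consider a propagator \p{prop} between the superlines $X_i$ and $X_j$. The parameters $t_1,t_2$ combine with the two projective integrals into $\int d^{2|2}\La\,d^{2|2}\La'$. The delta function imposes $\La+\La'=\La_*$ and $\La X_i+\La'X_j=M_*$. It therefore fixes the two ends at $\La_{ij}$ and $\La_{ji}$ and leaves a Jacobian $d_{ij}$, where
\begin{align}\label{edge}
\La_{ij}=(M_*-\La_*X_j)\,X_{ij}^{-1}\,,\qquad d_{ij}=\frac1{\Ber X_{ij}}\,.
\end{align}
The operators are normal ordered, as in \cite{CS,CCM}. So the field on $X_i$ enters only through its values $A_{ij}$ at the points $\La_{ij}$, with $\vev{A^I_{ij}A^J_{ji}}_0=\delta^{IJ}d_{ij}$, and \p{W} reduces to \p{Wi}. The sum there is finite, because a repeated index produces a closed chain of factors $\delta^2$, which vanishes. From now on $G$ denotes a correlator computed with these rules.

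Now choose $\La_*=0$ and $M_*=(\xi|0)$. The equations for $\La_{ij}=(\la|\psi)$ are
\begin{align}\label{lin}
\la x_{ij}+\psi\bq_{ij}=\xi\,,\qquad\la\q_{ij}-\psi y_{ij}=0\,.
\end{align}
Eliminating $\psi$ first, we get
\begin{align}
\psi=\la\,\q_{ij}y_{ij}^{-1}\,,\qquad\la=\xi\,\hat x_{ij}^{-1}\,,\qquad d_{ij}=\frac{y^2_{ij}}{\hat x^2_{ij}}\,.
\end{align}
These are the rules of the Introduction. For the stress-tensor multiplet they are those of \cite{CS}, in view of \p{PT}. The superdeterminant form of $d_{ij}$ is standard \cite{Heslop}.

This answers the question of why only the shift \p{hat} occurs. The vertices are intrinsic to a superline and do not know how it is embedded. The embedding enters only when a propagator is localized, through the inverse and the superdeterminant of $X_{ij}$. Here $\bq$ can appear only in the Schur complement of the $y$-block, which is $\hat x_{ij}$.

\subsection{Symmetry and singularities}\label{s32}

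In Appendix \ref{apA} we prove that $G$ does not depend on $Z_*$. The rest of (I) follows quickly.

Let \p{act} act on all the points and on $Z_*$. Then $\La_{ij}\to\La_{ij}h_i$. Writing $\Ber X_{ij}$ as the superdeterminant of the matrix with block rows $(\mathbb I,X_i)$ and $(\mathbb I,X_j)$, we also find $d_{ij}\to d_{ij}\Ber h_i\Ber h_j$. A vertex with $m$ legs has $m-k_i$ factors $R$, so \p{Rcov} gives \p{Ward}.

To see the dependence on $y$ we solve \p{lin} in the opposite order. For any function $F$,
\begin{align}\label{poly}
d_{ij}\,F(\La_{ij})=\frac1{x^2_{ij}}\int d^2\psi\ \delta^2(\psi y_{ij}-\la\q_{ij})\,F(\la|\psi)\Big|_{\la=(\xi-\psi\bq_{ij})x_{ij}^{-1}}\,.
\end{align}
A graph depends on $\La_{ij}=-\La_{ji}$ only if it contains $d_{ij}$. We apply \p{poly} to one such factor, and with $F=1$ to any further ones. This shows that every graph is a polynomial in the $y_i$. In particular, several harmonics may be set equal.

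The denominators which involve $x$ are the $x^2_{ij}$ and the brackets in \p{R}. Whenever all $x_{ij}^2\neq0$, the latter are non-zero for generic $Z_*$ (see Appendix \ref{apA}). Therefore $G$ is a polynomial in all the coordinates, divided by powers of the $x^2_{ij}$.

\section{Short-distance behavior}\label{s4}

In this section we let $m+1$ chiral points approach each other, while the remaining points $X_j$, which may be non-chiral, stay fixed. We single out one point $X_c$ of the cluster and scale \emph{all} the coordinate differences, including the harmonic ones:
\begin{align}\label{cluster}
X_r=X_c+\rho\,Y_r\,,\qquad Y_r=(x_r,\q_r,0,y_r)\,,\quad r=1,\ldots,m\,,\qquad Y_c=0\,.
\end{align}
Here $x_r,\q_r,y_r$ denote the rescaled differences. We will show that
\begin{align}
&G=G^{(0)}+O(\rho)\,,\label{a}\\
&G^{(0)}\ \text{is invariant under}\ \q_r^{\alpha a}\to\q_r^{\alpha a}-\ep^{\alpha a'}(y_r)^a_{a'}\,,\label{b}\\
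&G^{(0)}\big|_{y_1=\ldots=y_m=0}\ \text{does not depend on}\ x_r,\q_r\,.\label{c}
\end{align}
In \p{b} the odd parameter $\ep$ acts on the cluster alone. By Section \ref{s32} the Laurent coefficients of $G$ in $\rho$ are polynomials divided by squared distances. It is thus enough to prove these relations for generic coordinates.

\subsection{The leading term}

We translate $X_c$ to zero. The idea is to let the reference twistor approach the cluster, more slowly than the cluster shrinks:
\begin{align}
\La_*=p=(\la_*|0)\,,\qquad M_*=\varepsilon\zeta\,,\quad\zeta=(\xi|0)\,,\qquad\rho=\varepsilon^2\,.
\end{align}
This does not change $G$. For $r,r'$ in the cluster (including $c$) and $j,k$ outside it, eq.~\p{edge} gives
\begin{align}\label{lim}
\La_{rr'}&\propto\zeta\,Y_{rr'}^{-1}+O(\varepsilon)\,,&
\La_{rj}&=p-\varepsilon\,\zeta X_j^{-1}+O(\varepsilon^2)\,,\nt
\La_{jk}&=-p\,X_kX_{jk}^{-1}+O(\varepsilon)\,,&
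\La_{jr}&\propto(\zeta-\varepsilon\,pY_r)X_j^{-1}+O(\varepsilon^2)\,.
\end{align}
Take two of these points on the same superline. Either their coordinates $z$ have different limits, or they merge with $z$ differing at first order in $\varepsilon$ and $\psi$ differing by $O(\varepsilon)$. The corresponding factor $R$ has a finite limit in the first case and tends to zero in the second. The propagators are finite as well, since $d_{rr'}=1/\Ber Y_{rr'}$ does not depend on $\rho$. So every graph has a limit, which proves \p{a}.

In the limit the $Y$'s occur in two places only. These are the propagators $d_{rr'}$, and the functions \p{R} at the cluster vertices, whose arguments are $\zeta Y^{-1}_{rr'}$ or $p$. By \p{Rcov} the graph is invariant under $Y_r\to hY_r$ whenever $\Ber h=1$ and $ph=p$. Choosing $h=\left(\begin{smallmatrix}\mathbb I&\ep\\0&\mathbb I\end{smallmatrix}\right)$ gives \p{b} for all $\ep$ with $\la_*\ep=0$. But $G^{(0)}$ is independent of $\la_*$, and two choices of $\la_*$ yield all four parameters. This proves \p{b}.

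The infinitesimal form of \p{b} is $\sum_r(y_r)^a_{a'}\,\pa G^{(0)}/\pa\q_r^{\alpha a}=0$. Its part linear in the $y_r$ says that at $y_r=0$ the function $G^{(0)}$ is independent of the $\q_r$. Hence it equals the part of $G^{(0)}$ of degree zero in $(\q_r,y_r)$. Now, under a common rescaling of all $\q_r$ and $y_r$ the points $\zeta Y_{rr'}^{-1}$ are fixed, and each $d_{rr'}$ has degree two. Degree zero thus selects the graphs without propagators inside the cluster. These do not depend on the $Y$'s at all, which proves \p{c}.

\subsection{Lagrangians near an external point}

Let the $m$ operators in \p{cluster} be stress-tensor multiplets, and let $X_c=(0,0,0,y_c)$. For generic $y_r$ the four shifts \p{b} are independent, so $G^{(0)}$ has degree at most $4m-4$ in the $\q_r$. The terms of $G$ of degree $4m$ and $4m-1$ are therefore $O(\rho)$. By \p{LPsi} they are correlators with the insertions
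\begin{align}
\rho^{4m}\prod_{r=1}^mL(\rho x_r)\qquad\text{and}\qquad\rho^{4m-1}\,\Psi(\rho x_1)\,w(y_c+\rho y_1)\prod_{r=2}^mL(\rho x_r)\,.\notag
\end{align}
Separating the terms constant and linear in $y_1$, we obtain
\begin{align}
\vev{L^m\,\cO_c\cdots}_0&=O(\rho^{1-4m})\,,\label{e1}\\
\vev{\Psi\,L^{m-1}\,\cO_c\cdots}_0&=O(\rho^{1-4m})\,,\label{e2}\\
\vev{(\Psi w_c)\,L^{m-1}\,\cO_c\cdots}_0&=O(\rho^{2-4m})\,.\label{e3}
\end{align}
Since $L$ and $\Psi$ do not depend on the harmonics, these are estimates for an ordinary space-time cluster of size $\rho$.

\section{The $\bq$ dependence at loop level}\label{s5}

We now turn to \p{main}. The insertions lie in the \emph{slice} of analytic superspace made of the points $(x_0,\q_0,0,y_0)$ with fixed $y_0$. With $\bk_i=y_{0i}^{-1}\bq_i$, define
\begin{align}\label{U}
U_i:\ (x,\q,\bq,y)\ \mapsto\ \big(x+x_i+\q\bk_i\,,\ \q+\q_i\,,\ \bq+(y_0-y)\bk_i\,,\ y\big)\,.
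\end{align}
This is the supersymmetry $\mu\to\mu+\eta w_0\bk_i$ followed by a translation of $x$ and $\q$. It has $h=\mathbb I$, preserves the slice, and maps $(0,0,0,y_i)$ to $X_i$. By the \emph{frame of the point $i$} we mean the result of applying $U_i^{-1}$ to all the points of the correlator.

A contour $x_0=s+H(s,\q_0)$ is called \emph{admissible} if $H$ is smooth, even, nilpotent, of compact support, and equal to $\q_{0i}\bk_i$ near each $x_i$. An example is \p{Lhat}. In the frame of the point $i$, the part of an admissible contour near $x_i$ is the ordinary real contour, with coordinates $x=s-x_i$ and $\q=\q_{0i}$. We write $\widetilde G(s_r,\q_r)$ for the $\ell$-loop integrand before the Grassmann integrations, Jacobians included.

\subsection{Convergence}\label{s51}

For large $s$ we have $\hat L=L$, a conformal primary of dimension four. Infinity is then an ordinary point, and we may integrate over $S^4$.

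We use the compactified configuration space of \cite{FM,AS}. It is a compact manifold with corners. It has one boundary face for each cluster $S$, that is, for each set of two or more points of which at most one is external. The face is given by $\rho_S=0$, where $\rho_S$ measures the size of the cluster. Each squared distance equals the product of the $\rho_S^2$ over the clusters containing both points, times a smooth positive function.

By Section \ref{s32} the integrand is then a smooth form times a product of integer powers of the $\rho_S$. If it is bounded at the generic points of each face, none of these powers is negative, and it is smooth on the whole compact space. This takes care of all nested limits. For a cluster of $m+1$ points the measure contains $\rho^{4m-1}d\rho$, so we have to show that
\begin{align}\label{need}
\int\prod_{r=1}^\ell d^4\q_r\ \widetilde G=O(\rho^{1-4m})\,.
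\end{align}

If the cluster contains the external point $i$, we go to its frame. The insertions of the cluster become $L$'s at real points, and \p{need} is \p{e1}.

If the cluster consists of insertions only, we choose one of them as $c$ and rescale the differences $(s_r-s_c,\q_r-\q_c)$ by $\rho$. As $H$ is smooth, the points take the form \p{cluster}, with $Y_r$ smooth in $\rho$. All of them have the harmonic $y_0$, so \p{c} applies. The Jacobians tend to their value at $c$. Consequently
\begin{align}\label{lip}
\widetilde G=\widetilde G^{(0)}+O(\rho)\,,\qquad\widetilde G^{(0)}\ \text{independent of the rescaled differences}\,.
\end{align}
The integral over the $4m$ relative odd variables removes $\widetilde G^{(0)}$ and supplies a factor $\rho^{-4m}$. This is again \p{need}.

So the integrals converge absolutely. They also depend smoothly on parameters, and we may differentiate under the integral sign.

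\subsection{Deformations of the contour}\label{s52}

An infinitesimal change of contour is described by a smooth vector field $v$ on the space of $(s,\q_0)$. Its odd components give total Grassmann derivatives. The even ones give
\begin{align}
\delta\int\prod_{r}d^4\q_r\ \widetilde G=\sum_r\frac{\pa j_r^\mu}{\pa s_r^\mu}\,,\qquad j_r^\mu=\int\prod_{r'}d^4\q_{r'}\ v^\mu(s_r,\q_r)\,\widetilde G\,.
\end{align}
We claim that the integral does not change if near each external point, in its frame,
\begin{align}\label{v}
v^\mu=b^\mu(x)+\vq^{\alpha A}c^\mu_{\alpha A}(x)\,,\qquad b(0)=0\,,\qquad c^\mu_{\alpha}(0)\in w_i\,.
\end{align}
Here it is understood that $\vq$ enters only through the odd coordinates of the slice.

Split the current $j$ into its components along the relative positions in a cluster, and all the others. Suppose that the former are $O(\rho^{2-4m})$ and the latter $O(\rho^{1-4m})$. Then, by the reasoning of Section \ref{s51}, the $(4\ell-1)$-form dual to $j$ is smooth on the compactification. Its restriction to each face vanishes, and the claim follows from Stokes' theorem.

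For the other components the bound is obtained exactly as \p{need}. Consider the relative ones. If the cluster contains an external point, they are the $j_r$ with $r$ in the cluster. The terms $b(x)$ and $c(x)-c(0)$ in \p{v} are $O(\rho)$ and multiply \p{e1} and \p{e2}, while $c(0)$ multiplies \p{e3}. All three contributions are $O(\rho^{2-4m})$.

If the cluster contains only insertions, the relative components are $j_r-j_c$. They involve $[v(s_r,\q_r)-v(s_c,\q_c)]\,\widetilde G$. By \p{lip} this is $\rho$ times a linear function of the rescaled differences, plus $O(\rho^2)$. The linear function does not survive the integral over the $4m\geq4$ relative odd variables, and we are left with $O(\rho^{2-4m})$. The claim is proved.

Two admissible contours are joined by a linear interpolation, for which $v=0$ near the external points. Thus \p{main} is the same for all of them, and in particular it does not depend on the $\beta_i$.

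\subsection{Independence of the auxiliary harmonic}\label{s53}

Put $\q_0=\vq w_0$ and $\vq_i=(\q_i,0)$. Near $x_i$ an admissible contour has $H=(\vq-\vq_i)\bar\vq_i$, where $\bar\vq_i=w_0\bk_i$ is the unique solution of
\begin{align}\label{adapt}
\bar w_i\,\bar\vq_i=\bq_i
\end{align}
with columns in the plane $w_0$. Any other solution of \p{adapt} also defines a frame of the point $i$. Indeed, $\mu\to\mu+\eta\bar\vq_i$ followed by the translation in \p{U} still maps $(0,0,0,y_i)$ to $X_i$.

It suffices to change one entry of $y_0$ at a time. The old and the new plane then share a vector $e$. Let $(e,f)$ be a basis of the old plane, and write $\bar\vq_i=e\bk_{i1}+f\bk_{i2}$. Since $\bar w_i$ is invertible on the new plane, that plane contains a vector $f_i$ with $f_i-f\in w_i$. The new solution of \p{adapt} is $e\bk_{i1}+f_i\bk_{i2}$. We interpolate by
\begin{align}
H_t=\sum_i(\vq-\vq_i)\Big[\beta_i(s)\,e\,\bk_{i1}+\beta'_i(s)\big(f+t(f_i-f)\big)\bk_{i2}\Big]\,.
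\end{align}
We take the $\beta_i$ with disjoint supports and equal to 1 on balls $B_i$ around $x_i$. The function $\beta_i'$ equals 1 near $x_i$ and has its support inside $B_i$. Then $H_0$ and $H_1$ are admissible for the old and the new harmonic, respectively.

For intermediate $t$ we define $\hat L$ region by region. Outside the supports of the $\beta'_i$, the contour is independent of $t$ and involves only $\vq e$. By \p{harm} both harmonics give the same $\hat L$ there. Inside $B_i$ the first term of $H_t$ is a constant supertranslation, which we undo by transforming all the points of the correlator. The remaining term involves only $\vq f$ and $\vq f_i$. It is thus a contour in the slice whose harmonic plane contains $f$ and $f_i$, and we define $\hat L$ in that slice. By \p{harm} this agrees with the outer definition on the overlap, and with the original definitions at $t=0,1$.

The estimates above concern one cluster at a time, the other points being arbitrary. A small cluster lies within one region, so they continue to hold. For every $t$, the contour near $x_i$ is the real one in a frame satisfying \p{adapt}. In this frame the derivative in $t$ is described by $v=\vq(f_i-f)\bk_{i2}$, which is of the form \p{v}. Hence the integral does not depend on $t$, and therefore not on $y_0$.

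The integrand is polynomial in the $y_i$ apart from the factors $y_{0i}^{-1}$ in the contour. Since the integral is independent of $y_0$, it cannot have poles at $y_{0i}^2=0$. So it is a polynomial in the $y_i$.

\subsection{Superconformal Ward identities}

The slice consists of the superlines which contain the subspace $\la=\mu=\eta w_0=0$. Let $\mathfrak p(y_0)\subset\mathfrak{sl}(4|4)$ be the stabilizer of this subspace. It contains the conformal algebra, all the odd generators that shift $\eta$, the R-symmetry transformations that preserve $w_0$, and the odd generators
\begin{align}\label{odd}
\delta\mu=\eta\,\bar\ep\,,\qquad\delta\la=\eta\,\bar\sigma
\end{align}
with $\bar\ep$ and $\bar\sigma$ in the plane $w_0$. As $y_0$ varies, these subalgebras span $\mathfrak{sl}(4|4)$. By Section \ref{s53} we need only prove invariance under $\mathfrak p(y_0)$.

The combination $d^4x_0\,d^4\q_0\,T$ is invariant under $\mathfrak p(y_0)$. To see this, note that \p{act} implies $dX'=h^{-1}dX\,\tilde h$, with $\tilde h=\mathsf d-\mathsf cX'$ and $\Ber\tilde h=1/\Ber h$. On the slice $dX$ has two non-zero rows, each of dimension $2|2$. Mixing these rows has unit Jacobian. The factor $\tilde h$ gives $(\Ber h)^{-2}$, which cancels the weight of $T$.

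Now let $\mathsf g$ be an infinitesimal transformation in $\mathfrak p(y_0)$, and $X_i'=\mathsf gX_i$. We compute the integral for the points $X'_i$ with $\sum_i\beta_i\,\delta x_i$ added to the contour, so that the singularities stay at $s=x_i$. For real $\delta x_i$ this is a change of the integration variable, and the general case follows by linearity. Next we apply $\mathsf g^{-1}$ to all the points, using \p{Ward} for the integrand. We obtain the weight factors of \p{Ward}, times the integral for the points $X_i$ on a deformed contour.

In the frame of the point $i$ the deformation is generated by $U_i^{-1}\mathsf g^{-1}U'_i$, up to a shift of $\q$. This is again a transformation in $\mathfrak p(y_0)$, so on the slice
\begin{align}
\delta x=b(x)+\vq\,(\bar\ep-\bar\sigma x)\,,
\end{align}
where $b$ is a conformal Killing vector. It maps $(0,0,0,y'_i)$ to $(0,0,0,y_i)$, which requires $b(0)=0$ and $\bar w_i\bar\ep=0$. This is condition \p{v}. The deformation has no effect, and the proof of (II) is complete.

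\subsection{Relation to the full theory}

The full theory is the self-dual one with $\frac{\omega}{\pi^2}\int d^4x\,L$ added to the action. The standard insertion formula \cite{CaronHuot,EHKS1}, in the form of eq.~(2.4) of \cite{CCM}, says that the correlators of the lowest components are given by \p{main} with $L$ in place of $\hat L$. No contact terms are added when Lagrangians collide with each other or with such an operator. This is exactly \p{main} at $\q_i=\bq_i=0$.

For the descendants, the integrand at separated points is still the self-dual correlator. It remains to determine the prescription at each $x_i$. Perturbation theory is local: this prescription depends neither on the other operators nor on the coupling away from $x_i$. We may therefore find it by switching off the interaction at a distance, as in \cite{EG}.

Replace $\omega$ by a smooth profile $\omega(x_0,\q_0)$ of compact support, constant near the origin. Put a lowest component $\cO(0,0,0,y_i)$ at the origin, and any other operators outside the support. Their correlator is given by integrating $\omega T$ over the real contour. It is finite, because a smooth factor does not affect \p{lip}.

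Now apply $U_i$. The distant operators undergo a supertranslation of the self-dual theory. The profile goes into another one, equal to the same constant near $x_i$. So in that neighborhood $U_i$ is a symmetry of the interacting theory. It takes the operator into its supertranslate, and this is the definition of the full multiplet $\cO(X_i)$. In the integrals, $U_i$ takes the real contour near the origin into $x_0=s+\q_{0i}\bk_i$.

Thus $\cO(X_i)$ is inserted by using the self-dual operator together with this contour near $x_i$. Away from the external points the contour is immaterial, by Section \ref{s52}. Applying the prescription at every point gives an admissible contour, and hence \p{main}. The relation of $\omega g^2$ to the usual coupling is found in Appendix \ref{apB}. This establishes (III).

\section{The non-linear part of $\bar Q$ supersymmetry}\label{s6}

Formula \p{main} uses only the operators of the self-dual theory. Here we show how the first correction to them comes out of the contour. We work at one loop, with $T$ at $X_1=(0,0,\bq,0)$, and keep the terms of second order in $\bq$. We choose $y_0=\mathbb I$, so that $\bk_1=\bq$.

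By \p{PT}, a vertex of $T$ with three or more legs vanishes if two of them end on the same point. So $d_{01}$ occurs at most once in a graph, except for the disconnected factor $d_{01}^2$, which first contributes at order $\bq^4$. In the frame of the point 1 the integrand is therefore $N(x,\q_0)/x^2$, with $N$ regular at $x=0$. In the original frame $x$ is replaced by $x_0-n$, where $n=\q_0\bq$.

For a distribution, a nilpotent shift of compact support changes the integrand by a total derivative. Integrating over the shifted contour is thus the same as expanding in $n$, taking the derivatives in the sense of distributions. Since
\begin{align}
\frac12(n\cdot\pa)^2\frac1{x^2}=\text{principal value}-\frac{\pi^2}2\,n^2\,\delta^4(x)\,,
\end{align}
the result exceeds the integral over real $x_0$, with a small ball removed, by the insertion of
\begin{align}\label{dT}
\delta T=\frac\omega2\int d^4\q_0\ n^2\,N(0,\q_0)\,,\qquad n^2=-\frac12\,\Theta^{ab}\bar\Theta_{ab}\,.
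\end{align}
Here $\Theta^{ab}=\ep_{\alpha\beta}\q_0^{\alpha a}\q_0^{\beta b}$ and $\bar\Theta_{a'b'}=\ep_{\dot\alpha\dot\beta}\bq^{\dot\alpha}_{a'}\bq^{\dot\beta}_{b'}$. The choice $y_0=\mathbb I$ identifies primed and unprimed indices.

We evaluate \p{dT} at order $g$. Only the Lorentz singlet $\Theta^{ab}$ in $N$ contributes. If the points $j,k$ carry no odd variables, then $\psi_{0j}=(1,z_{0j})\q_0y_{0j}^{-1}$, and the singlet part of $R^0_{jk}$ is $\frac12\Theta^{ab}\ep_{a'b'}(y_{0j}^{-1})_a^{a'}(y_{0k}^{-1})_b^{b'}$. With $\pa_a^{a'}=\pa/\pa y^a_{a'}$ we have $\pa_a^{a'}d_{0j}=d_{0j}(y_{0j}^{-1})_a^{a'}$. Hence the cubic scalar term of the multiplet is
\begin{align}\label{cubic}
T\ \ni\ \frac g4\,\Theta^{ab}\ep_{a'b'}\tr\big(\phi\,[\pa_a^{a'}\phi,\pa_b^{b'}\phi]\big)\,.
\end{align}
At order $g$ the pole $1/x^2$ comes from a single contraction of \p{cubic} with $\frac12\tr\phi^2$. The double contraction vanishes by color. The fermion bilinear which accompanies \p{cubic} needs a Yukawa vertex to connect to the scalars, and then it either vanishes by color or gives an operator of higher dimension.

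Expand $\phi(y)=\varphi+y^a_{a'}\Phi_a^{a'}+y^2\bar\varphi$. The contraction replaces one $\phi(y)$ by $y^2\varphi/x^2$. Summing over the three factors, at $y=\mathbb I$,
\begin{align}\label{N}
N(0,\q_0)=\frac g4\,\Theta^{ab}\ep_{a'b'}\tr\big(\varphi\,[D_a^{a'},D_b^{b'}]\big)\,,\qquad D_a^{a'}=\pa_a^{a'}\phi-\delta_a^{a'}\phi\,.
\end{align}
As a $2\times2$ matrix, $D=-\adj\Phi-\varphi\,\mathbb I$, where $\adj$ is the adjugate. The last term drops out of the trace. Using $\int d^4\q_0\,\Theta^{ab}\Theta^{cd}=-2(\ep^{ac}\ep^{bd}+\ep^{ad}\ep^{bc})$ in \p{dT}, we find
\begin{align}\label{RZ}
\delta T=\frac{\omega g}4\,\bar\Theta_{a'b'}\,\ep^{ab}\tr\big(\phi\,[\pa_a^{a'}\phi,\pa_b^{b'}\phi]\big)+O(\omega g^2)\,.
\end{align}

This is the cubic operator $\cR_{\rm Z}$, obtained in Section 3.3 of \cite{CS} from the non-linear $\bar Q$ variation. An integral over real $x_0$ with balls removed would omit it. For $\omega=1$ it is the mirror image of \p{cubic} under the exchange of chiralities. In Appendix \ref{apB} we confirm its sign and coefficient independently.

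\section{Conclusions}

The shift $x_{ij}\to\hat x_{ij}$ determines the dependence on $\bq$ of all half-BPS correlators, at every order of perturbation theory. In the integrand it appears as a Schur complement of the matrix $X_{ij}$. In the loop integrals it also specifies the contour near the external points. With this contour the integrals converge absolutely and are exactly superconformal, and the non-linear corrections to the multiplets are included without being constructed.

Our results are perturbative and refer to separated Euclidean points. We have not evaluated the integrals. A natural first target is the one-loop correlator of five or more stress-tensor multiplets. Parity also makes a prediction that would be interesting to derive directly: the term $\ell=2p$ at order $g^{2p}$ must be rational, being the conjugate of a Born-level correlator. Finally, the estimates of Section \ref{s4} use the half-BPS property in an essential way. For long multiplets such as the Konishi one, logarithmic divergences have to appear and produce the anomalous dimensions.

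\appendix

\section{Independence of the reference twistor}\label{apA}

We follow the strategy of \cite{twistor}, which is to show that the spurious poles cancel among three vertices. For the non-chiral NMHV-like correlators of $T$ this was done in Appendix D of \cite{CS}. In the chiral case the cancellation is related to Schwinger-Dyson equations in Section 6.2 of \cite{CCM}. The argument below covers all weights and all orders in $g$.

For fixed generic points, $G$ is a rational function of $Z_*$, homogeneous of degree zero. By \p{Ok} and \p{R} its possible poles are at $\vev{\la_{ij}\la_{ik}}=0$. With the odd variables set to zero, this means that $Z_*$ lies on a line meeting the three twistor lines $x_i,x_j,x_k$. If these are pairwise disjoint, that is if their mutual $x^2$ do not vanish, such lines sweep out a quadric. Different triples give different quadrics for generic points. So we consider a generic point of the quadric $(123)$, where only $R^1_{23}$, $R^2_{31}$ and $R^3_{12}$ are singular.

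The rules are covariant when $Z_*$ is transformed together with the points. The group acts transitively on generic triples, so we may set $X_i=t_i\,\mathbb I$ for $i=1,2,3$. Among these three points
\begin{align}
d_{ij}=1\,,\qquad\La_{ij}\propto M_*-t_j\La_*\equiv n_j\,(1,z_j|\psi_j)\,.
\end{align}
The three vectors on the right are linearly dependent. Explicitly, $\sum_jc_j(1,z_j|\psi_j)=0$, where $c_1=t_{23}n_1$ and cyclically. It follows that
\begin{align}
c_1+c_2+c_3=0\,,\qquad(z_2-z_3\,|\,\psi_2-\psi_3)=c_1\,(\tau|\nu)\quad\text{and cyclically}\,,
\end{align}
with the same $(\tau|\nu)$ in all three cases. These variables can be taken as part of the local coordinates of $Z_*$. The singular factors are
\begin{align}
R^1_{23}=c_1\Pi\,,\qquad R^2_{31}=c_2\Pi\,,\qquad R^3_{12}=c_3\Pi\,,\qquad\Pi=\frac{\delta^2(\nu)}\tau\,.
\end{align}
Since $\Pi^2=0$, we have $G=\Pi\,C+\text{regular}$, with $C$ regular. Moreover $\nu\Pi=0$, and $\tau\Pi$ is regular. It is enough to show that $C$ vanishes at $\tau=\nu=0$.

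There the points $\La_{12}$ and $\La_{13}$ coincide. A term of $W_1$ which contains both $A_{12}$ and $A_{13}$, in non-adjacent positions, has a closed chain of factors $\delta^2$ and vanishes. The other terms without $R^1_{23}$ depend on these two matrices only through $B_1=A_{12}+A_{13}$, and at most linearly. The terms with $R^1_{23}=-R^1_{32}$ are obtained by replacing $B_1$ with $gR^1_{23}[A_{12},A_{13}]$. The same holds at the points 2 and 3.

Let $F(B_1,B_2,B_3,\ldots)$ be the product of all the operators with the singular terms left out. With $[t^I,t^J]=f^{IJK}t^K$ and $\pa_i^I=\pa/\pa B_i^I$,
\begin{align}
C\big|_{\tau=\nu=0}=g\,f^{IJK}\,\big\langle c_1A^J_{12}A^K_{13}\,\pa_1^IF+c_2A^J_{23}A^K_{21}\,\pa_2^IF+c_3A^J_{31}A^K_{32}\,\pa_3^IF\big\rangle_0\,.
\end{align}
By Wick's theorem each explicit $A^J_{ij}$ can be replaced by $d_{ij}\,\pa/\pa A^J_{ji}=\pa^J_j$. As $f^{IJK}$ is cyclically symmetric,
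\begin{align}
C\big|_{\tau=\nu=0}=g\,(c_1+c_2+c_3)\,f^{IJK}\vev{\pa_1^I\pa_2^J\pa_3^KF}_0=0\,.
\end{align}

So $G$ has no poles in $Z_*$. Expand it in the odd components of $Z_*$. The coefficients of order $q$ are rational functions on $\mathbb C^4$ without poles, homogeneous of degree $-q$. They vanish for $q>0$ and are constant for $q=0$.

\section{Normalization of the coupling and a component check}\label{apB}

\subsection{One-loop four-point correlator}

We fix the coupling from the structure $y_{14}^4y_{23}^4$ in the one-loop correlator of four operators $\frac12\tr\phi^2$, for $SU(N_c)$. As shown in Appendix C of \cite{CS}, it comes only from the graphs with a four-valent insertion and the propagators $d_{14}d_{23}$. The Grassmann integral evaluated there reads, in our conventions,
\begin{align}\label{four}
&\int d^4\q_0\prod_{j=1}^4y^2_{0j}\ R(1,2,3)R(1,3,4)\nt
&\qquad=y^2_{12}y^2_{34}\frac{\vev{13}\vev{24}}{\vev{12}\vev{34}}+y^2_{14}y^2_{23}\frac{\vev{13}\vev{24}}{\vev{14}\vev{23}}-y^2_{13}y^2_{24}\,,
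\end{align}
with $\vev{jk}=\vev{\la_{0j}\la_{0k}}$. The overall factor can be checked at $y_1=y_3$, $y_2=y_4$, where the numerator in \p{PT} integrates to $\vev{13}^2\vev{24}^2y_{12}^4$.

There are six cyclic orderings of the legs. In four of them the legs 1 and 4 are adjacent, and the color factor is $(N_c^2-1)^2/N_c$. Their coefficients of $y^2_{14}y^2_{23}$ add up to 2, by the Schouten identity. The other two have the color factor $-(N_c^2-1)/N_c$ and the coefficient $-1$ each. The contribution to \p{main} is therefore
\begin{align}
-\frac{\omega g^2N_c}{\pi^2}\ 2(N_c^2-1)\,\frac{y^4_{14}y^4_{23}}{x^2_{14}x^2_{23}}\int\frac{d^4x_0}{x^2_{01}x^2_{02}x^2_{03}x^2_{04}}\,.
\end{align}
In the same normalization of the operators, the known result \cite{EHKS2} has the prefactor $-a/(4\pi^2)$ in place of $-\omega g^2N_c/\pi^2$, where $a=g^2_{\rm YM}N_c/(4\pi^2)$. Hence
\begin{align}\label{coupling}
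\omega g^2=\frac{g_{\rm YM}^2}{16\pi^2}\,.
\end{align}
The separate values of $g$ and $\omega$ can be changed by rescaling $\q$ and $\bq$ in opposite ways.

\subsection{The scalar potential}

In $\cN=1$ language, \p{cubic} and \p{RZ} contain the on-shell values of auxiliary fields. Their product must give the corresponding term of the potential. Write
\begin{align}
\Phi=\begin{pmatrix}\varphi_1&\varphi_2\\ \bar\varphi_2&-\bar\varphi_1\end{pmatrix},
\end{align}
so that each of the three complex scalars $\varphi,\varphi_1,\varphi_2$ has the propagator $1/x^2$. We take the $\cN=1$ subalgebra associated with $\q^{\alpha1}$.

By \p{cubic}, the superfield which starts with $\varphi$ contains $\Theta^{11}F$, where $F=\frac g2[\varphi_1,\varphi_2]$. By \p{RZ}, the coefficient of $\bar\Theta_{1'1'}$ in the same multiplet is $\frac{\omega g}2[\Phi_1^{1'},\Phi_2^{1'}]$. We now apply the R-symmetry transformation $\chi\leftrightarrow\psi$. It turns $\bq_{1'}$ into the partner of $\q^{\alpha 1}$. On the scalars it acts as $\phi(y)\to y^2\phi(y^{-1})$, that is $\varphi\leftrightarrow\bar\varphi$ and $\Phi\to\adj\Phi$. So the auxiliary field of $\bar\varphi$ is $\bar F=\frac{\omega g}2[\bar\varphi_1,\bar\varphi_2]$.

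The normalization of the auxiliary fields follows from the free $\cN=1$ propagator $1/(x-\q\bq)^2$. It contains $\frac{\pi^2}4\Theta\bar\Theta\,\delta^4(x)$, so the action contains $\frac4{\pi^2}\tr F\bar F$ together with terms linear in $F$ and $\bar F$. Eliminating these fields leaves
\begin{align}
V=-\frac4{\pi^2}\tr F\bar F=\frac{\omega g^2}{\pi^2}\tr\big([\varphi_1,\varphi_2][\varphi_1,\varphi_2]^\dagger\big)\,.
\end{align}
The canonically normalized scalars are $\varphi^{\rm can}=\varphi/(2\pi)$. With \p{coupling} we get
\begin{align}
V=g^2_{\rm YM}\tr\big([\varphi^{\rm can}_1,\varphi^{\rm can}_2][\varphi^{\rm can}_1,\varphi^{\rm can}_2]^\dagger\big)\,.
\end{align}
This is the $F$-term potential of $\cN=4$ SYM for generators with $\tr(t^It^J)=\delta^{IJ}$. The coupling \p{coupling} was fixed at $\bq=0$, where the contour is not shifted, so the agreement tests the shift with no free parameter.

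\begin{thebibliography}{99}

\bibitem{Intriligator} K.~Intriligator, \emph{Bonus symmetries of $\cN=4$ super-Yang-Mills correlation functions via AdS duality}, hep-th/9811047.

\bibitem{HSSW} P.~S.~Howe, C.~Schubert, E.~Sokatchev and P.~C.~West, \emph{Explicit construction of nilpotent covariants in $\cN=4$ SYM}, hep-th/9910011.

\bibitem{CaronHuot} S.~Caron-Huot, \emph{Notes on the scattering amplitude / Wilson loop duality}, arXiv:1010.1167.

\bibitem{EHKS1} B.~Eden, P.~Heslop, G.~P.~Korchemsky and E.~Sokatchev, \emph{The super-correlator/super-amplitude duality: Part I}, arXiv:1103.3714.

\bibitem{twistor} D.~Chicherin, R.~Doobary, B.~Eden, P.~Heslop, G.~P.~Korchemsky, L.~Mason and E.~Sokatchev, \emph{Correlation functions of the chiral stress-tensor multiplet in $\cN=4$ SYM}, arXiv:1412.8718.

\bibitem{CCM} S.~Caron-Huot, F.~Coronado and B.~M\"uhlmann, \emph{Determinants in self-dual $\cN=4$ SYM and twistor space}, arXiv:2304.12341.

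\bibitem{BDHS} T.~Bargheer, G.~Dian, P.~Heslop and T.~Siebrecht, \emph{Higher-point superinvariants and correlator bootstrap}, arXiv:2612.17527.

\bibitem{SharmaSkinner} A.~Sharma and D.~Skinner, \emph{Chiral holography}, arXiv:2512.04152.

\bibitem{BHKS} A.~V.~Belitsky, S.~Hohenegger, G.~P.~Korchemsky and E.~Sokatchev, \emph{$\cN=4$ superconformal Ward identities for correlation functions}, Nucl.\ Phys.\ B {\bf 904} (2016) 176.

\bibitem{KS} G.~P.~Korchemsky and E.~Sokatchev, \emph{Four-point correlation function of stress-energy tensors in $\cN=4$ superconformal theories}, arXiv:1504.07904.

\bibitem{CS} D.~Chicherin and E.~Sokatchev, \emph{$\cN=4$ super-Yang-Mills in LHC superspace. Part II: Non-chiral correlation functions of the stress-tensor multiplet}, arXiv:1601.06804.

\bibitem{Mandelstam} S.~Mandelstam, \emph{Light-cone superspace and the ultraviolet finiteness of the $\cN=4$ model}, Nucl.\ Phys.\ B {\bf 213} (1983) 149.

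\bibitem{BLN} L.~Brink, O.~Lindgren and B.~E.~W.~Nilsson, \emph{The ultraviolet finiteness of the $\cN=4$ Yang-Mills theory}, Phys.\ Lett.\ B {\bf 123} (1983) 323.

\bibitem{BBS} L.~Baulieu, G.~Bossard and S.~P.~Sorella, \emph{Finiteness properties of the $\cN=4$ super-Yang-Mills theory in supersymmetric gauge}, hep-th/0605164.

\bibitem{Rothstein} M.~J.~Rothstein, \emph{Integration on noncompact supermanifolds}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 299} (1987) 387.

\bibitem{GreenSeiberg} M.~B.~Green and N.~Seiberg, \emph{Contact interactions in superstring theory}, Nucl.\ Phys.\ B {\bf 299} (1988) 559.

\bibitem{HoweHartwell} P.~S.~Howe and G.~G.~Hartwell, \emph{A superspace survey}, Class.\ Quant.\ Grav.\ {\bf 12} (1995) 1823.

\bibitem{Heslop} P.~Heslop, \emph{The SAGEX review on scattering amplitudes, Chapter 8: Half BPS correlators}, arXiv:2203.13019.

\bibitem{Witten} E.~Witten, \emph{Perturbative gauge theory as a string theory in twistor space}, hep-th/0312171.

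\bibitem{BMS} R.~Boels, L.~Mason and D.~Skinner, \emph{Supersymmetric gauge theories in twistor space}, hep-th/0604040.

\bibitem{MasonSkinner} L.~Mason and D.~Skinner, \emph{The complete planar S-matrix of $\cN=4$ SYM as a Wilson loop in twistor space}, arXiv:1009.2225.

\bibitem{CSI} D.~Chicherin and E.~Sokatchev, \emph{$\cN=4$ super-Yang-Mills in LHC superspace. Part I: Classical and quantum theory}, arXiv:1601.06803.

\bibitem{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann.\ Math.\ {\bf 139} (1994) 183.

\bibitem{AS} S.~Axelrod and I.~M.~Singer, \emph{Chern-Simons perturbation theory II}, hep-th/9304087.

\bibitem{EG} H.~Epstein and V.~Glaser, \emph{The role of locality in perturbation theory}, Ann.\ Inst.\ H.~Poincar\'e A {\bf 19} (1973) 211.

\bibitem{EHKS2} B.~Eden, P.~Heslop, G.~P.~Korchemsky and E.~Sokatchev, \emph{Hidden symmetry of four-point correlation functions and amplitudes in $\cN=4$ SYM}, arXiv:1108.3557.

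\end{thebibliography}

\end{document}
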